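\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\bA}{\mathbf A}\newcommand{\bB}{\mathbf B}\newcommand{\bC}{\mathbf C}
\newcommand{\bD}{\mathbf D}\newcommand{\bG}{\mathbf G}\newcommand{\bH}{\mathbf H}
\newcommand{\bI}{\mathbf I}\newcommand{\bJ}{\mathbf J}\newcommand{\bL}{\mathbf L}
\newcommand{\bN}{\mathbf N}\newcommand{\bR}{\mathbf R}\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}\newcommand{\bU}{\mathbf U}\newcommand{\bX}{\mathbf X}
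\newcommand{\bGa}{\bm\Gamma}\newcommand{\bDe}{\bm\Delta}
\newcommand{\bx}{\bm x}\newcommand{\bu}{\bm u}\newcommand{\bv}{\bm v}\newcommand{\bw}{\bm w}
\newcommand{\um}{\underline m}
\newcommand{\cC}{\mathcal C}\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}\newcommand{\cN}{\mathcal N}

\title{A short proof of the CLT for the LSS of sample covariance\\ matrices with diverging spikes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu, Hu, Bai and Song (2023) extended the central limit theorem (CLT) for linear spectral statistics (LSSs) to populations with finitely many eigenvalues tending to infinity. We derive this extension from the bounded case by elementary estimates. The proof uses no truncation of the data matrix, no four moment theorem and no CLT for spiked eigenvalues. It needs only finite fourth moments, it allows the spikes to diverge at any rates and with any spacing, and it treats several test functions jointly without structural conditions on the population. In this generality the original formulas for the mean and variance need correction, and the standardized CLT needs a nondegeneracy condition. We prove the corrected theorem and give examples showing why each change is needed.
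\end{abstract}

\section{Introduction}

Let $\bX=(\bx_1,\dots,\bx_n)$ be a $p\times n$ array of i.i.d.\ standardized random variables, let $\bT$ be a nonrandom $p\times p$ matrix, and let $\lambda_1\ge\dots\ge\lambda_p$ be the eigenvalues of $\bB=n^{-1}\bT\bX\bX^*\bT^*$. Sums of the form $\sum_jf(\lambda_j)$ are called linear spectral statistics (LSSs). They include the likelihood ratio and trace statistics used to test covariance structure. For $p$ comparable to $n$ and $\|\bT\|$ bounded, \citet{BS04} proved a central limit theorem (CLT) for LSSs when the entries have Gaussian second and fourth moments. \citet{PZ08} and \citet{ZBY15} traded this moment condition for conditions on $\bT$, and \citet{NY16} removed both. \citet{RHYC26} recently obtained a counterpart for separable covariance matrices.

In factor models, a few eigenvalues of $\bT\bT^*$ grow with the dimension. \citet{CHP20} and \citet{JB21} found the fluctuations of the corresponding sample eigenvalues, and \citet{Yin21} treated the LSSs with $f(x)=x$ and $f(x)=x^2$. For bounded spikes, \citet{ZZPZ22} showed that spiked eigenvalues and LSSs are asymptotically independent. The CLT for general $f$ and diverging spikes is due to \citet{LHBS}, cited below as LHBS with the numbering of the arXiv version. \citet{ZY26} studied the analogous problem for correlation matrices with separated spikes.

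LHBS split the LSS into a bulk part and a spiked part. After truncating the entries, they apply the bounded CLT to the bulk block of $\bB$. They then call three times on the results of \citet{JB21}, which rest on a generalized four moment theorem: to estimate a Schur complement, to obtain the law of the spiked eigenvalues, and to argue that the two parts are independent. We keep their splitting and their use of the bounded CLT, and we replace the rest by direct arguments. Our contributions are the following.
\begin{enumerate}
\item One leave-one-out estimate for the Schur complement controls both parts of the LSS. We do not need the limit law of its error.
\item Up to a negligible error, the spiked part is a sum of i.i.d.\ random variables. We linearize the whole trace and not the individual eigenvalues, so gaps and multiplicities play no role.
\item The independence of this sum from the bulk part follows from a telescoping identity for characteristic functions. The argument covers several test functions at once.
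\item Theorem 3.1 of LHBS is false as printed. Its mean ignores the eigenvectors of the bulk, its variance omits the covariances between different spikes, and it does not exclude degenerate cases. We prove the corrected statement under the same assumptions. Under their additional structural assumptions, the constants reduce to theirs.
\end{enumerate}

The only results we import from random matrix theory concern bounded populations, and they are stated in Lemma~\ref{lem:known}. Several of our devices are classical. Determinant equations for spikes are used by \citet{BY08}. Leave-one-out bounds for bilinear forms of resolvents appear in \citet{BMP07} and \citet{NY16}. The telescoping is in the style of Lindeberg's method, and the randomization in Lemma~\ref{lem:unif} is borrowed from proofs of Minlos' theorem. The rational factor in Lemma~\ref{lem:schur} is a standard device in complex analysis.

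Section~\ref{sec:not} fixes the notation and assumptions, and Section~\ref{sec:main} states the theorems. Section~\ref{sec:ex} gives three examples, and Section~\ref{sec:proofs} contains the proofs.

\section{Notations and assumptions}\label{sec:not}

We write $\|\cdot\|$ for the Euclidean or spectral norm and $\|\cdot\|_F$ for the Frobenius norm. The letter $C$ denotes constants that do not depend on $n$. Write the singular value decomposition of $\bT$ as
\[
\bT=\mathbf V\diag(\bD_1,\bD_2)^{1/2}(\bU_1,\bU_2)^*,\qquad
\bD_1=\diag(\rho_1,\dots,\rho_M),\qquad \bU_1=(\bu_1,\dots,\bu_M),
\]
where $\rho_1\ge\dots\ge\rho_M$ are the spikes. Put $\bGa=\bD_2^{1/2}\bU_2^*$, $\bR=\bGa^*\bGa$ and $\bS_x=n^{-1}\bX\bX^*$. Then $\bB$ is unitarily similar to
\[
\bS=\begin{pmatrix}\bS_{11}&\bS_{12}\\ \bS_{12}^*&\bS_{22}\end{pmatrix}
=\begin{pmatrix}\bD_1^{1/2}(\bI+\bDe)\bD_1^{1/2}&\bD_1^{1/2}\bU_1^*\bS_x\bGa^*\\
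\bGa\bS_x\bU_1\bD_1^{1/2}&\bGa\bS_x\bGa^*\end{pmatrix},
\qquad \bDe=\bU_1^*\bS_x\bU_1-\bI .
\]

Let $c_{nM}=(p-M)/n$, and let $H_{2n}$ be the empirical spectral distribution of $\bD_2$. Let $F_n=F^{c_{nM},H_{2n}}$ be the associated Mar\v cenko--Pastur law \citep{Sil95}. Its Stieltjes transform $m_n(z)=\int(x-z)^{-1}dF_n(x)$ satisfies
\begin{equation}\label{eq:MP}
m_n(z)=\int\frac{dH_{2n}(t)}{t\,b_n(z)-z},\qquad
b_n(z):=1-c_{nM}-c_{nM}zm_n(z)=1+c_{nM}\int\frac{x\,dF_n(x)}{z-x}.
\end{equation}
The companion transform $\um_n(z)=-b_n(z)/z$ is the Stieltjes transform of the probability measure $\underline F_n=(1-c_{nM})\delta_0+c_{nM}F_n$. The spikes are displaced by the map
\[
\phi_n(x)=x\Big(1+c_{nM}\int\frac{t}{x-t}\,dH_{2n}(t)\Big).
\]

\begin{assumption}\label{a1}
The entries $x_{ij}$ are i.i.d., real or complex, with a fixed law such that $\E x_{11}=0$, $\E|x_{11}|^2=1$ and $\E|x_{11}|^4<\infty$. We put $\alpha_x=|\E x_{11}^2|^2$ and $\beta_x=\E|x_{11}|^4-\alpha_x-2$.
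\end{assumption}
\begin{assumption}\label{a2}
$p/n\to c\in(0,\infty)$.
\end{assumption}
\begin{assumption}\label{a3}
$M$ is fixed, $\rho_M\to\infty$, $\sup_n\|\bD_2\|<\infty$, and $H_{2n}$ converges weakly.
\end{assumption}
\begin{assumption}\label{a4}
A compact set $\cK\subset[0,\infty)$ contains the support of $F_n$ for all large $n$. If $0\notin\cK$, then $c<1$ and $\liminf\lambda_{\min}(\bD_2)>0$. The test functions $f_1,\dots,f_h$ are analytic near $\cK$, continuously differentiable on a half-line $(x_0,\infty)$, and real at real arguments. They satisfy
\[
f_l'(y)/f_l'(x)\to1\qquad\text{as }x\to\infty\text{ and }y/x\to1 .
\]
\end{assumption}

\begin{remark}
These are Assumptions 1--4 of LHBS, with the usual reading that the supports stay in a compact part of the domain of analyticity. Their centering measure has an atom at $0$, so their wording corresponds to $0\in\cK$. The case $0\notin\cK$ admits the logarithm, which they use in their application.
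\end{remark}

Enlarging $\cK$ slightly, we may assume that it is a finite union of disjoint closed intervals. Let $\cO_\delta=\{z:\dist(\Re z,\cK)<\delta,\ |\Im z|<\delta\}$. Fix $\delta>0$ so small that $\cO_{3\delta}$ consists of one rectangle for each interval, all $f_l$ are analytic on it, and it contains $0$ only if $\cK$ does. Let $\cC$ be the positively oriented boundary of $\cO_{2\delta}$. The centered LSSs are
\begin{equation}\label{eq:Y}
Y_l=\sum_{j=1}^pf_l(\lambda_j)-(p-M)\int f_l\,dF_n-\sum_{j=1}^Mf_l(\phi_n(\rho_j))
-\frac M{2\pi i}\oint_{\cC}f_l(z)\frac{b_n'(z)}{b_n(z)}\,dz .
\end{equation}
They are defined with probability tending to one (see Lemma~\ref{lem:bulk}), and we set them to zero otherwise. These are the statistics of LHBS. Indeed, their centering measure is $pF^{c_n,H_n}=(p-M)F_n+M\delta_0$, and $b_n'/b_n=1/z+\um_n'/\um_n$, so the two terms $Mf_l(0)$ cancel. When $0\notin\cK$, both terms are omitted.

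The bulk parameters are expressed through
\begin{gather*}
\bJ(z)=b_n(z)\,\bGa^*\big(b_n(z)\bD_2-z\big)^{-1}\bGa=\um_n(z)\bR\big(\bI+\um_n(z)\bR\big)^{-1},\\
\Psi_n(z_1,z_2)=-\log\Big(1-\frac{\alpha_x}n\tr\bJ(z_1)\bJ(z_2)^\top\Big)
+\frac{\beta_x}n\sum_{i=1}^p[\bJ(z_1)]_{ii}[\bJ(z_2)]_{ii},\\
\Phi_n(z_1,z_2)=\Psi_n(z_1,z_2)-\log\Big(1-\frac1n\tr\bJ(z_1)\bJ(z_2)\Big).
\end{gather*}
By Lemma~\ref{lem:det}, these functions are analytic off $\cK$ when the principal logarithm is used. Define
\begin{equation}\label{eq:musig}
\mu_l=\frac1{4\pi i}\oint_\cC f_l'(z)\Psi_n(z,z)\,dz,\qquad
\sigma_{st}=-\frac1{4\pi^2}\oint_\cC\oint_\cC f_s'(z_1)f_t'(z_2)\Phi_n(z_1,z_2)\,dz_1dz_2 .
\end{equation}
For nonrandom matrices $\bA$ and $\bA'$, expanding the product gives
\begin{equation}\label{eq:cov}
\langle\bA,\bA'\rangle:=\E(\bx_1^*\bA\bx_1-\tr\bA)(\bx_1^*\bA'\bx_1-\tr\bA')
=\tr\bA\bA'+\alpha_x\tr\bA\bA'^{\top}+\beta_x\sum_i[\bA]_{ii}[\bA']_{ii}.
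\end{equation}
The spike parameters and the total covariances are
\begin{gather*}
\varpi_{jl}=\frac{\phi_n(\rho_j)f_l'(\phi_n(\rho_j))}{\sqrt n},\qquad
\bC_l=\sum_{j=1}^M\varpi_{jl}\bu_j\bu_j^*,\qquad a_l=1+\sum_{j=1}^M|\varpi_{jl}|,\\
v_{st}=\langle\bC_s,\bC_t\rangle+\sigma_{st},\qquad \varsigma_l=\sqrt{v_{ll}} .
\end{gather*}
All of these depend on $n$, and none is assumed to converge.

\section{Main results}\label{sec:main}

The first theorem holds with no condition beyond those of Section~\ref{sec:not}.

\begin{thm}\label{thm1}
Under Assumptions \ref{a1}--\ref{a4}, the numbers $v_{sl}/(a_sa_l)$ are bounded, and for all $t_1,\dots,t_h\in\R$,
\[
\E\exp\Big(i\sum_{l=1}^ht_l\frac{Y_l-\mu_l}{a_l}\Big)
-\exp\Big(-\frac12\sum_{s,l=1}^ht_st_l\frac{v_{sl}}{a_sa_l}\Big)\longrightarrow0 .
\]
\end{thm}

The second theorem is the standardized form. Put $\bm\Xi_n=(v_{st}/(\varsigma_s\varsigma_t))_{s,t\le h}$ and $\bm Z_n=((Y_l-\mu_l)/\varsigma_l)_{l\le h}$.

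\begin{thm}\label{thm2}
Suppose that Assumptions \ref{a1}--\ref{a4} hold and that
\begin{equation}\label{eq:nd}
\liminf_{n\to\infty}\varsigma_l/a_l>0,\qquad l=1,\dots,h .
\end{equation}
Then, for each $l$,
\[
\frac{Y_l-\mu_l}{\varsigma_l}\xrightarrow{d}N(0,1).
\]
If $\bm\Xi_n\to\bm\Xi$, then $\bm Z_n\xrightarrow{d}N_h(0,\bm\Xi)$. If $\liminf\lambda_{\min}(\bm\Xi_n)>0$, then $\bm\Xi_n^{-1/2}\bm Z_n\xrightarrow{d}N_h(0,\bI)$. Unless $|x_{11}|=1$ almost surely, condition \eqref{eq:nd} is equivalent to $\liminf\varsigma_l>0$ for each $l$.
\end{thm}

\begin{remark}
LHBS do not state \eqref{eq:nd}, but their proof discards errors of size $o_p(a_l)$ and therefore uses it. Example~\ref{ex3} shows that the condition cannot simply be dropped. The convergence of $\bm\Xi_n^{-1/2}\bm Z_n$ is the statement conjectured in their Remark 3.4, with corrected constants and with invertibility understood uniformly in $n$.
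\end{remark}

\begin{remark}\label{rem:compare}
The bulk variance $\sigma_{ll}$ is the one in Theorem 3.1 of LHBS, since their kernel $\vartheta_n^2$ equals $\partial_{z_1}\partial_{z_2}\Phi_n$. The other two constants differ from theirs in general.
\begin{itemize}
\item Their mean is \eqref{eq:musig} evaluated as if $\bR$ were diagonal.
\item Let $\bm\Pi_k$ be the spectral projection of $\bT^*\bT$ for the $k$th distinct spike, let $d_k$ be its rank, and let $\varpi_{(k)}$ be the corresponding value of $\varpi_{j1}$. Their spike variance is $\sum_k\varpi_{(k)}^2s_k^2$, where $s_k^2=(1+\alpha_x)d_k+\beta_x\sum_i[\bm\Pi_k]_{ii}^2+o(1)$. Ours is $\sum_{k,k'}\varpi_{(k)}\varpi_{(k')}\langle\bm\Pi_k,\bm\Pi_{k'}\rangle$. The terms with $k\ne k'$ already occur in \citet{CHP20}.
\end{itemize}
Now add their Assumptions 5 and 6: $\bT$ is real or $\alpha_x=0$, and $\bT^*\bT$ is diagonal or $\beta_x=0$. Then transposes may be dropped in the terms with $\alpha_x$, and sums over diagonal entries become traces in the terms with $\beta_x$. Hence the two means coincide, and $\langle\bm\Pi_k,\bm\Pi_{k'}\rangle=\mathbf 1_{\{k=k'\}}s_k^2+o(1)$. Theorem~\ref{thm2} then gives their Theorems 3.1 and 3.2 with their constants. (The logarithmic term in their $\kappa_{nst}$ has a misprinted sign, as comparison with their $\vartheta_n^2$ shows.)
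\end{remark}

\section{Examples}\label{sec:ex}

Each example below satisfies Assumptions \ref{a1}--\ref{a4} and contradicts Theorem 3.1 of LHBS as printed. The entries are real, and $\beta_x\ne0$.

\begin{example}[Variance]
Take $f_1(x)=x$, $\bD_1=\diag(2n,n)$ and $\bD_2=\bI$. Let $\bu_1,\bu_2=(\bm e_1\pm\bm e_2)/\sqrt2$, where $\bm e_i$ are the coordinate vectors. The statistic $\tr\bB$ is a sum of i.i.d.\ terms with variance
\[
n^{-1}\langle\bT^*\bT,\bT^*\bT\rangle\sim n(10+\tfrac92\beta_x).
\]
This agrees with $\varsigma_1^2$. The printed formula gives $n(10+\frac52\beta_x)$.
\end{example}

\begin{example}[Mean]
Take $f_1(x)=x^2$ and $p$ odd. Let $\bT^*\bT$ be block diagonal, with one entry $\rho_1=\log n$ followed by $2\times2$ blocks whose entries all equal $1$. The variance stays bounded. Since $\bJ(z)=-\bR/z+O(z^{-2})$,
\[
\mu_1=n^{-1}\Big(\tr\bR^2+\beta_x\sum_i[\bR]_{ii}^2\Big)\to c(2+\beta_x).
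\]
The printed mean is $n^{-1}(1+\beta_x)\tr\bR^2$, which tends to $c(2+2\beta_x)$.
\end{example}

\begin{example}[Degeneracy]\label{ex3}
Take $x_{ij}=\pm1$, $f_1(x)=x^2$ and $\bT=\diag(\sqrt2\,n,n,1,\dots,1)$. The diagonal entries of $\bS_x$ equal $1$, so $\tr\bB^2=5n^4+4n^4[\bS_x]_{12}^2+O_p(n^2)$. Hence
\[
(\tr\bB^2-5n^4)/(4n^3)\xrightarrow{d}\chi_1^2 .
\]
By the convergence of types theorem, no centering and scaling can give a standard normal limit.
\end{example}

\section{Technical proofs}\label{sec:proofs}

Assumptions \ref{a1}--\ref{a4} are in force, and $n$ is large. Define
\[
Q_n(f)=\tr f(\bS_{22})-(p-M)\int f\,dF_n,\qquad
W_n(\bC)=\frac1{\sqrt n}\sum_{k=1}^n(\bx_k^*\bC\bx_k-\tr\bC).
\]
We show that $Y_l=Q_n(f_l)+W_n(\bC_l)+o_p(a_l)$ and that the two terms are asymptotically independent. We often use the bounds
\begin{equation}\label{eq:mom}
\E|\bx_1^*\bA\bx_1-\tr\bA|^2\le C\|\bA\|_F^2,\qquad \E|\bu^*\bx_1|^4\le3\|\bu\|^4\,\E|x_{11}|^4 ,
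\end{equation}
which follow by expansion. The first one gives $\E\|\bDe\|^2\le C/n$.

\subsection{The bounded block}

\begin{lemma}\label{lem:det}
For $z\notin\cK$, the matrix $\bJ(z)$ is analytic, $n^{-1}\|\bJ(z)\|_F^2<1$, and
\[
|1/b_n(z)|\le1+C/\dist(z,\cK).
\]
Moreover, $\phi_n(\lambda/b_n(\lambda))=\lambda$ for all real $\lambda\ge C$.
\end{lemma}

\begin{proof}
Let $t$ be an eigenvalue of $\bD_2$. By \eqref{eq:MP}, $\Im b_n\le0$ on the upper half-plane and $b_n(\infty)=1$. Hence $1/(tb_n(z)-z)$ is the Stieltjes transform of a probability measure. These measures average to $F_n$ with positive weights, so each is supported in $\cK$. Thus $1/(tb_n(z)-z)$ is analytic off $\cK$ and bounded by $1/\dist(z,\cK)$. Rearranging \eqref{eq:MP} gives
\[
b_n(z)\Big(1+c_{nM}\int\frac{t\,dH_{2n}(t)}{tb_n(z)-z}\Big)=1,
\]
and the claims about $1/b_n$ and $\phi_n$ follow. For nonreal $z$, the same equation reads $z=-1/\um_n+c_{nM}\int t(1+t\um_n)^{-1}dH_{2n}(t)$. Taking imaginary parts yields
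\[
\big(1-n^{-1}\|\bJ(z)\|_F^2\big)\int\Big|\frac z{x-z}\Big|^2d\underline F_n(x)=|b_n(z)|^2>0 .
\]
By continuity this extends to all $z\notin\cK$, so the first factor is positive.
\end{proof}

Let $\Omega_n$ be the event that all eigenvalues of $\bS_{22}$ lie within $\delta/2$ of $\cK$. Fix a real $\chi\in C_c^\infty(\R)$, supported in $\cO_\delta$, that equals $1$ at all points within $\delta/2$ of $\cK$. On $\Omega_n$ we have $Q_n(f)=Q_n(\chi f)$. The next lemma collects the results that we quote.

\begin{lemma}[Known results for bounded populations]\label{lem:known}\
\begin{enumerate}
\item[(a)] $\mathbb P(\Omega_n)\to1$.
\item[(b)] For every real $g\in C_c^{18}(\R)$, there are bounded sequences $\mu_n(g)$ and $\sigma_n(g)\ge0$ such that
\[
\E e^{itQ_n(g)}-e^{it\mu_n(g)-t^2\sigma_n(g)/2}\to0,\qquad t\in\R .
\]
In particular, $Q_n(g)$ is tight. If $g=\chi\sum_lt_lf_l$, then $\mu_n(g)=\sum_lt_l\mu_l$ and $\sigma_n(g)=\sum_{s,l}t_st_l\sigma_{sl}$.
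\end{enumerate}
\end{lemma}

Both parts are quoted for $\bR^{1/2}\bS_x\bR^{1/2}$, whose spectrum is that of $\bS_{22}$ together with $M$ zeros. The zeros cancel in $Q_n$.

For (a), Theorem 1.1 of \citet{BS98} excludes eigenvalues from any compact interval in $(0,\infty)$ that stays at a positive distance from the support of $F_n$. Large eigenvalues are excluded because $\|\bS_x\|\to(1+\sqrt c)^2$. When $0\notin\cK$, small ones are excluded because $\lambda_{\min}(\bS_x)\to(1-\sqrt c)^2$. For these two almost sure limits, see \citet[Chapter 5]{BS10}.

Part (b) is Theorems 2 and 3 of \citet{NY16}. They express the parameters as Helffer--Sj\"ostrand integrals of two kernels, which in our notation are
\[
\mathcal B_n(z)=\tfrac12\tfrac{d}{dz}\Psi_n(z,z),\qquad \Theta_n(z_1,z_2)=\partial_{z_1}\partial_{z_2}\Phi_n(z_1,z_2).
\]
To match their formulas, use $\bJ'=\um_n'\bR(\bI+\um_n\bR)^{-2}$ and the following consequences of \eqref{eq:MP}:
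\[
1-\frac1n\tr\bJ(z_1)\bJ(z_2)=\frac{\um_n(z_1)\um_n(z_2)(z_1-z_2)}{\um_n(z_1)-\um_n(z_2)},
\qquad 1-\frac1n\tr\bJ^2=\frac{\um_n^2}{\um_n'} .
\]
The kernels are analytic off $\cK$ by Lemma~\ref{lem:det}. Green's formula and an integration by parts therefore turn their integrals into \eqref{eq:musig}.

Tightness for each test function can be upgraded to a uniform bound.

\begin{lemma}\label{lem:unif}
There is a tight sequence $\Lambda_n$ such that, on $\Omega_n$, $|Q_n(f)|\le\Lambda_n\|\chi f\|_{C^{20}}$ for all $f$ that are smooth on $\cO_\delta\cap\R$.
\end{lemma}

\begin{proof}
Let $I$ be a bounded interval containing the support of $\chi$ in its interior. Let $e_1,e_2,\dots$ be the real trigonometric basis of $L^2(I)$, ordered by frequency. Take standard normal variables $\nu_j$, independent of each other and of $\bX$. The random function $g=\chi\sum_j\nu_jj^{-20}e_j$ lies in $C_c^{18}$ almost surely. By Lemma~\ref{lem:known}(b), $Q_n(g)$ is tight given $(\nu_j)$. By dominated convergence, it is tight unconditionally.

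Given $\bX$, the variable $Q_n(g)$ is centered normal with variance $V_n=\sum_jj^{-40}Q_n(\chi e_j)^2$. Hence $\mathbb P(V_n>s^2)\,\mathbb P(|\nu_1|>1)\le\mathbb P(|Q_n(g)|>s)$, and $V_n$ is tight. Now expand $\chi f=\sum_j\hat f_je_j$ on $I$. On $\Omega_n$,
\[
|Q_n(f)|=\Big|\sum_j\hat f_jQ_n(\chi e_j)\Big|\le V_n^{1/2}\Big(\sum_jj^{40}|\hat f_j|^2\Big)^{1/2}\le CV_n^{1/2}\|\chi f\|_{C^{20}}.\qedhere
\]
\end{proof}

\subsection{The Schur complement}

Put
\[
\cN(z)=\bS_x-\bS_x\bGa^*(\bS_{22}-z)^{-1}\bGa\bS_x,\qquad \bN(z)=\bU_1^*\cN(z)\bU_1 .
\]
The Schur complement of $\bS_{22}-z$ in $\bS-z$ is $\bD_1^{1/2}\bN(z)\bD_1^{1/2}-z$. The matrix $\bN(z)$ does not involve the spikes $\rho_j$.

\begin{lemma}\label{lem:schur}
$\displaystyle\sup_{z\notin\cO_{2\delta}}(1+|z|)\,\|\bN(z)-b_n(z)\bI-\bDe\|=O_p(n^{-1/2})$.
\end{lemma}

\begin{proof}
Let $\hat b(z)=1+n^{-1}\tr\bS_{22}(z-\bS_{22})^{-1}$. Then $n(\hat b(z)-b_n(z))=Q_n(x\mapsto x/(z-x))$. By Lemma~\ref{lem:unif}, on $\Omega_n$ this is at most $C\Lambda_n/(1+|z|)$ in modulus for $z\notin\cO_{2\delta}$. So it suffices to prove the lemma with $\hat b$ in place of $b_n$.

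\emph{Step 1: nonreal $z$.} Let $z\in\partial\cO_\delta$ and $\eta=|\Im z|>0$. We claim that
\begin{equation}\label{eq:iso}
\E\|\bN(z)-\hat b(z)\bI\|\le Cn^{-1/2}\eta^{-4}.
\end{equation}
Let $\bX_k$ be $\bX$ without its $k$th column, and let $\bS_{x,k}=n^{-1}\bX_k\bX_k^*$. Define $\cN_k$ and $\hat b_k$ as $\cN$ and $\hat b$, with $\bS_{x,k}$ in place of $\bS_x$. Put
\begin{gather*}
\bG_k=(\bGa\bS_{x,k}\bGa^*-z)^{-1},\qquad\bA_k=\bGa^*\bG_k\bGa,\qquad
\bL_k=\bI-\bA_k\bS_{x,k},\qquad\bL_k'=\bI-\bS_{x,k}\bA_k,\\
q_k=(1+n^{-1}\bx_k^*\bA_k\bx_k)^{-1},\qquad\tilde q_k=(1+n^{-1}\tr\bA_k)^{-1}.
\end{gather*}
With $\mathcal G=(\bI_n-\bX^*\bR\bX/(nz))^{-1}$, we have $\cN=n^{-1}\bX\mathcal G\bX^*$ and $\hat b=n^{-1}\tr\mathcal G$. Block inversion at the index $k$ shows that $[\mathcal G]_{kk}=q_k$ and that the $k$th row of $\mathcal G\bX^*$ is $q_k\bx_k^*\bL_k$. It also gives the last of the identities
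\begin{equation}\label{eq:loo}
\hat b=\frac1n\sum_kq_k,\qquad\cN=\frac1n\sum_kq_k\bx_k\bx_k^*\bL_k,\qquad
\cN-\cN_k=\frac{q_k}n\bL_k'\bx_k\bx_k^*\bL_k .
\end{equation}

For $x\ge0$, the imaginary parts of $z$ and $z/(x-z)$ cannot have opposite signs. Hence $|q_k|,|\tilde q_k|\le|z|/\eta$. The spectral theorem gives $\|\bA_k\|\le C/\eta$ and $n^{-1/2}\|\bG_k\bGa\bX_k\|\le C/\eta$. Let $\bu,\bv$ be columns of $\bU_1$. Then $\|\bL_k\bv\|\le1+C\eta^{-1}n^{-1/2}\|\bX_k^*\bv\|$, and the same bound holds for $\bL_k'^*$. By \eqref{eq:mom},
\begin{equation}\label{eq:L}
\E\|\bL_k\bv\|^4+\E\|\bL_k'^*\bu\|^4\le C\eta^{-4}.
\end{equation}

We bound the variance and the mean of $\omega=\bu^*\cN\bv-\hat b\,\bu^*\bv$. By \eqref{eq:loo}, \eqref{eq:mom} and \eqref{eq:L},
\[
\E|\bu^*(\cN-\cN_k)\bv|^2\le Cn^{-2}\eta^{-6}.
\]
A rank-one perturbation changes the trace of a resolvent by at most $1/\eta$, so $|\hat b-\hat b_k|\le C/(n\eta)$. The inequality of \citet{ES81} now gives $\operatorname{Var}\omega\le Cn^{-1}\eta^{-6}$.

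Next, by \eqref{eq:loo} and symmetry in $k$,
\[
\E\omega=\E\big[q_1(\bu^*\bx_1\bx_1^*\bL_1\bv-\bu^*\bv)\big].
\]
Since $\bGa\bu=0$, we have $\bu^*\bL_1=\bu^*$. So the factor in parentheses has mean zero given $\bX_1$, and we may replace $q_1$ by $q_1-\tilde q_1$. That factor has $L^2$ norm at most $C/\eta$. By \eqref{eq:mom}, the difference
\[
q_1-\tilde q_1=-n^{-1}q_1\tilde q_1(\bx_1^*\bA_1\bx_1-\tr\bA_1)
\]
has $L^2$ norm at most $Cn^{-1/2}\eta^{-3}$. Thus $|\E\omega|\le Cn^{-1/2}\eta^{-4}$, and \eqref{eq:iso} follows.

\emph{Step 2: all $z\notin\cO_{2\delta}$.} Let $w_1,\dots,w_m$ be the points where $\partial\cO_\delta$ meets the real axis, and fix $w_0\in\cK$. Put
\[
\varrho(z)=\prod_{i=1}^m\Big(\frac{z-w_i}{z-w_0}\Big)^4,\qquad\bH(z)=\varrho(z)\big(\bN(z)-\hat b(z)\bI-\bDe\big).
\]
On $\partial\cO_\delta$ we have $|\varrho(w)|\le C|\Im w|^4$. So \eqref{eq:iso} gives $\E\oint_{\partial\cO_\delta}\|\bH(w)\|\,|dw|\le Cn^{-1/2}$. On $\Omega_n$, the function $\bH$ is analytic on and outside $\partial\cO_\delta$, and it vanishes at infinity. Hence
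\[
\bH(z)=\frac1{2\pi i}\oint_{\partial\cO_\delta}\frac{\bH(w)}{z-w}\,dw,\qquad z\notin\cO_{2\delta}.
\]
For such $z$, we have $|\varrho(z)|\ge1/C$ and $|z-w|\ge(1+|z|)/C$. The lemma follows.
\end{proof}

\subsection{The two parts of the LSS}

Fix $l$ and write $f=f_l$. Let $\ell_1\ge\dots\ge\ell_M$ be the eigenvalues of $\bS_{11}$. Interlacing gives
\begin{equation}\label{eq:inter}
\lambda_{M+1}\le\|\bS_{22}\|,\qquad\lambda_j\ge\ell_j\ge\rho_j(1-\|\bDe\|)\quad(j\le M).
\end{equation}

\begin{lemma}\label{lem:bulk}
With probability tending to one, the eigenvalues of $\bB$ in $\cO_{2\delta}$ are exactly $\lambda_{M+1},\dots,\lambda_p$. Moreover,
\[
\sum_{j>M}f(\lambda_j)=\tr f(\bS_{22})+\frac M{2\pi i}\oint_\cC f(z)\frac{b_n'(z)}{b_n(z)}\,dz+o_p(1).
\]
\end{lemma}

\begin{proof}
Work on $\Omega_n$, and choose $r$ such that $\cO_{3\delta}\subset\{|z|\le r\}$. The Schur determinant formula gives
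\[
\det(\bB-z)=\det(\bD_1)\det(\bS_{22}-z)\,b_n(z)^M\,\Upsilon(z),\qquad
\Upsilon(z)=\det\frac{\bN(z)-z\bD_1^{-1}}{b_n(z)} .
\]
By Lemmas \ref{lem:det} and \ref{lem:schur}, $\Upsilon\to1$ in probability, uniformly on $\{|z|\le r\}\setminus\cO_{2\delta}$. So, with probability tending to one, $\bB$ has no eigenvalue in that set. Together with \eqref{eq:inter}, this proves the first claim. By the argument principle, the error in the second claim is
\[
\frac1{2\pi i}\oint_\cC f\,\frac{\Upsilon'}{\Upsilon}\,dz=-\frac1{2\pi i}\oint_\cC f'\log\Upsilon\,dz=o_p(1).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:spike}
$\displaystyle\sum_{j\le M}\big(f(\lambda_j)-f(\phi_n(\rho_j))\big)=W_n(\bC_l)+o_p(a_l)$.
\end{lemma}

\begin{proof}
Put $\tilde f=f\circ\phi_n$, $g(x)=x\tilde f'(x)$ and $\gamma=\sum_{j\le M}|g(\rho_j)|$. Uniformly in $n$, we have $\phi_n(x)/x\to1$ and $\phi_n'(x)\to1$ as $x\to\infty$. By Assumption~\ref{a4}, it follows that for $j\le M$
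\begin{equation}\label{eq:sv}
g(y)=(1+o(1))\,g(\rho_j)=(1+o(1))\sqrt n\,\varpi_{jl}\qquad\text{uniformly for }|y/\rho_j-1|\le n^{-1/6}.
\end{equation}
In particular, $\gamma\le C\sqrt n\,a_l$. Since $b_n(\lambda)=1+O(1/\lambda)$ and $\rho_M\to\infty$, Lemma~\ref{lem:schur} gives
\[
\epsilon_n:=\sup_{\lambda\ge\rho_M/2}\big\|\bN(\lambda)/b_n(\lambda)-\bI-\bDe\big\|=o_p(n^{-1/2}).
\]
We work on $\Omega_n\cap\{\|\bDe\|+\epsilon_n\le n^{-1/3}\}$, whose probability tends to one.

\emph{Step 1: reduction to $\bS_{11}$.} For $\lambda>\|\bS_{22}\|$, the matrix $\bS-\lambda$ is congruent to the direct sum of $\bD_1^{1/2}\bN(\lambda)\bD_1^{1/2}-\lambda$ and a negative definite matrix. Take $\lambda=\lambda_j$ with $j\le M$, which is allowed by \eqref{eq:inter}. By Sylvester's law of inertia, $\lambda_j$ is the $j$th largest eigenvalue of $\bD_1^{1/2}\bN(\lambda_j)\bD_1^{1/2}$. In the order of Hermitian matrices,
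\[
(1-2\epsilon_n)(\bI+\bDe)\le\bN(\lambda_j)/b_n(\lambda_j)\le(1+2\epsilon_n)(\bI+\bDe).
\]
So $\tau_j=\lambda_j/b_n(\lambda_j)$ satisfies $|\tau_j/\ell_j-1|\le2\epsilon_n$. Also $|\ell_j/\rho_j-1|\le\|\bDe\|$, and $\lambda_j=\phi_n(\tau_j)$ by Lemma~\ref{lem:det}. The mean value theorem and \eqref{eq:sv} give
\[
\sum_{j\le M}f(\lambda_j)=\sum_{j\le M}\tilde f(\tau_j)=\tr\tilde f(\bS_{11})+O(\gamma\epsilon_n).
\]

\emph{Step 2: linearization of the trace.} For $t\in[0,1]$, let $\bH_t=\bD_1^{1/2}(\bI+t\bDe)\bD_1^{1/2}$. Denote its decreasing eigenvalues by $\theta_j$, with orthonormal eigenvectors $\bm y_j$. Then $|\theta_j/\rho_j-1|\le\|\bDe\|$, so $|g(\theta_j)|\le2\gamma$. The vectors $\bw_j=\theta_j^{-1/2}\bD_1^{1/2}\bm y_j$ satisfy
\[
\frac d{dt}\tr\tilde f(\bH_t)=\sum_jg(\theta_j)\bw_j^*\bDe\bw_j,\qquad
\sum_j\bw_j\bw_j^*=(\bI+t\bDe)^{-1},\qquad
(\bI+t\bDe)\bw_j=\theta_j\bD_1^{-1}\bw_j .
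\]
The second identity gives $\|\bw_j\|\le2$. The third then gives $|\theta_j/\rho_i-1|\,|[\bw_j]_i|\le2n^{-1/3}$. So, for each pair $(i,j)$, either $|\theta_j/\rho_i-1|\le n^{-1/6}$ or $|[\bw_j]_i|\le2n^{-1/6}$. In both cases $(g(\theta_j)-g(\rho_i))[\bw_j]_i=o(\gamma)$, by \eqref{eq:sv}. Hence $g(\theta_j)\bw_j=g(\bD_1)\bw_j+o(\gamma)$, and uniformly in $t$,
\[
\frac d{dt}\tr\tilde f(\bH_t)=\tr\big[\bDe\,g(\bD_1)(\bI+t\bDe)^{-1}\big]+o(\gamma\|\bDe\|)
=\sum_j\sqrt n\,\varpi_{jl}[\bDe]_{jj}+o(\gamma\|\bDe\|).
\]
The last sum equals $W_n(\bC_l)$. Now integrate over $t$, from $\bH_0=\bD_1$ to $\bH_1=\bS_{11}$. The errors $O(\gamma\epsilon_n)$ and $o(\gamma\|\bDe\|)$ are both $o_p(a_l)$.
\end{proof}

\subsection{Asymptotic independence}

\begin{lemma}\label{lem:ind}
Let $f\in C_c^\infty(\R)$ be real, and let $\bC$ be a linear combination of $\bu_1\bu_1^*,\dots,\bu_M\bu_M^*$ with nonrandom real coefficients that are bounded in $n$. Then
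\[
\E e^{iQ_n(f)+iW_n(\bC)}-e^{-\langle\bC,\bC\rangle/2}\,\E e^{iQ_n(f)}\to0 .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: reductions.} Let $I$ be as in the proof of Lemma~\ref{lem:unif}. Consider the closed span in $C^{20}(I)$ of the constants and the functions $\log(1+sx)$ with small $s>0$. Taylor expansion as $s\to0$ shows, by induction on the degree, that it contains all monomials. So it is all of $C^{20}(I)$. By Lemma~\ref{lem:unif}, it suffices to prove the claim for
\[
f(x)=\sum_{a=1}^m\theta_a\log(1+s_ax),\qquad\theta_a\in\R,\quad s_a>0 .
\]

Put $\xi_k=\bx_k^*\bC\bx_k-\tr\bC$. The variables $\xi_1^2$ are uniformly integrable in $n$. To see this, write each entry of $\bx_1$ as a bounded centered variable plus a centered variable of small $L^4$ norm. The first part contributes to $\bu_j^*\bx_1$ a term that is bounded in $L^6$, by Rosenthal's inequality. The second contributes a term that is small in $L^4$, by \eqref{eq:mom}. So $|\bu_j^*\bx_1|^4$ is uniformly integrable, and hence so is $\xi_1^2$.

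Let $\varphi=\E e^{i\xi_1/\sqrt n}$. Uniform integrability and Taylor's formula give $\varphi^n-e^{-\langle\bC,\bC\rangle/2}\to0$ and
\begin{equation}\label{eq:exp1}
e^{i\xi_k/\sqrt n}-\varphi=n^{-1/2}(i\xi_k+r_k'),\qquad\E r_k'=0,\qquad\E|r_k'|^2\to0 ,
\end{equation}
where $r_k'$ depends only on $\bx_k$. We have the telescoping identity
\[
e^{iW_n(\bC)}-\varphi^n=\sum_{k=1}^n\varphi^{n-k}\big(e^{i\xi_k/\sqrt n}-\varphi\big)\prod_{j<k}e^{i\xi_j/\sqrt n}.
\]
Let $\E_k$ denote integration over $\bx_k$ alone. Multiplying by $e^{iQ_n(f)}$ and taking expectations, we see that it is enough to prove
\begin{equation}\label{eq:goal}
\E_k\big[e^{iQ_n(f)}(e^{i\xi_k/\sqrt n}-\varphi)\big]=o(1/n)\qquad\text{uniformly in $k$ and }\bX_k .
\end{equation}

\emph{Step 2: one column.} The determinant formula for a rank-one update gives
\[
Q_n(f)=Q^{(k)}+\sum_a\theta_a\log(1+n^{-1}\bx_k^*\bA_a\bx_k),\qquad
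\bA_a=s_a\bGa^*(\bI+s_a\bGa\bS_{x,k}\bGa^*)^{-1}\bGa .
\]
Here $Q^{(k)}$ is real, $Q^{(k)}$ and $\bA_a$ do not depend on $\bx_k$, and $0\le\bA_a\le C\bI$. Put $y_a=n^{-1/2}(\bx_k^*\bA_a\bx_k-\tr\bA_a)$ and $y=(y_a)_a$. By \eqref{eq:mom}, $\E_k\|y\|^2\le C$. The function $\exp(i\sum_a\theta_a\log(1+t_a))$ has bounded first and second derivatives on $[0,\infty)^m$. Expanding it at $t_a=n^{-1}\tr\bA_a$ gives
\begin{equation}\label{eq:exp2}
e^{iQ_n(f)}=\psi_0+n^{-1/2}\Big(\sum_a\psi_ay_a+r\Big),\qquad|r|\le C\min\big(\|y\|,\,n^{-1/2}\|y\|^2\big),
\end{equation}
where $\psi_0$ and the $\psi_a$ are bounded and do not depend on $\bx_k$. In particular, $\E_k|r|^2\le C$ and $\E_k|r|\le Cn^{-1/2}$.

By \eqref{eq:exp1} and \eqref{eq:exp2}, $n$ times the left side of \eqref{eq:goal} equals
\[
i\sum_a\psi_a\E_k[\xi_ky_a]+i\,\E_k[\xi_kr]+o(1).
\]
The matrix $\bC$ has bounded trace norm, so \eqref{eq:cov} gives $\E_k[\xi_ky_a]=n^{-1/2}\langle\bC,\bA_a\rangle=O(n^{-1/2})$. Finally,
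\[
\E_k|\xi_kr|\le n^{1/4}\,\E_k|r|+C\big(\E\,\xi_k^2\mathbf 1_{\{|\xi_k|>n^{1/4}\}}\big)^{1/2}\to0 .
\]
This proves \eqref{eq:goal}.
\end{proof}

\subsection{Proofs of Theorems \ref{thm1} and \ref{thm2}}

\begin{proof}[Proof of Theorem \ref{thm1}]
The sequences $\mu_l$ and $\sigma_{sl}$ are bounded by Lemma~\ref{lem:known}(b), and $|\langle\bC_s,\bC_l\rangle|\le Ca_sa_l$. This proves the first claim. Lemmas \ref{lem:bulk} and \ref{lem:spike} give
\[
Y_l=Q_n(\chi f_l)+W_n(\bC_l)+o_p(a_l).
\]
Passing to subsequences, we may assume that $1/a_l\to\kappa_l\in[0,1]$ for each $l$. Put $f=\chi\sum_lt_l\kappa_lf_l$ and $\bC=\sum_lt_l\bC_l/a_l$. Since each $Q_n(\chi f_l)$ is tight,
\[
\sum_lt_l\frac{Y_l-\mu_l}{a_l}=Q_n(f)-\mu_n(f)+W_n(\bC)+o_p(1).
\]
By Lemmas \ref{lem:ind} and \ref{lem:known}(b), this variable $Z$ satisfies
\[
\E e^{iZ}=\exp\big(-\tfrac12(\sigma_n(f)+\langle\bC,\bC\rangle)\big)+o(1).
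\]
It remains to note that $\sigma_n(f)+\langle\bC,\bC\rangle=\sum_{s,l}t_st_lv_{sl}/(a_sa_l)+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Every subsequence has a further subsequence along which $\bm\Xi_n$ converges and each $\varsigma_l/a_l$ has a finite positive limit. Along it, Theorem~\ref{thm1} and L\'evy's continuity theorem give $\bm Z_n\xrightarrow{d}N_h(0,\lim\bm\Xi_n)$. All three convergence claims follow.

For the last claim, suppose that $\epsilon=\min(1,\E|x_{11}|^4-1)>0$. Assumption~\ref{a4} implies that $f_l'$ has constant sign near infinity. So $\bC=\bC_l$ is semidefinite, and therefore $\tr\bC\bC^\top\ge0$. By \eqref{eq:cov},
\begin{align*}
\langle\bC,\bC\rangle&=(\E|x_{11}|^4-1)\sum_i[\bC]_{ii}^2
+\sum_{i\ne j}\Big((1+\alpha_x)(\Re[\bC]_{ij})^2+(1-\alpha_x)(\Im[\bC]_{ij})^2\Big)\\
&\ge\epsilon\sum_{i,j}(\Re[\bC]_{ij})^2=\frac\epsilon2\big(\tr\bC^2+\tr\bC\bC^\top\big)\ge\frac\epsilon2\sum_j\varpi_{jl}^2 .
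\end{align*}
Since $\sigma_{ll}\ge0$, we obtain $1\le a_l\le1+C\varsigma_l$. Hence \eqref{eq:nd} is equivalent to $\liminf\varsigma_l>0$ for each $l$.
\end{proof}

\end{document}
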